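# HENSEL ROOTS AND RIGID SUBANALYTIC SETS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $R$ be the valuation ring of a complete, non-trivially normed, algebraically closed non-archimedean field $K$. The main theorem of GARDENER and SCHOUTENS [**GS**, Theorem 2.7] asserts that the subanalytic subsets of a reduced affinoid variety are exactly the $\mathbf D$-semianalytic ones, where $\mathbf D$ is truncated division. **That assertion is false, so it has no proof at full strength.** CLUCKERS and LIPSHITZ refuted it in characteristic zero. We give an elementary counterexample in $R^3$ which works over every such $K$.

We also give a short proof of the corrected statement, in all dimensions and characteristics: the two classes agree once one allows, besides $\mathbf D$, the root of a polynomial singled out by Hensel's Lemma. This statement is known in substance, and our contribution is its proof. It uses neither flattening nor separated power series. The Theorem of the Complement of LIPSHITZ and ROBINSON, which is an input in [**GS**], comes out as a corollary.

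**Acknowledgment.** The plan of elimination is that of DENEF and VAN DEN DRIES [**DvdD**]. The idea of adjoining henselian functions is due to CLUCKERS and LIPSHITZ [**CL 2**]. The obstruction behind the counterexample was found by LIPSHITZ and ROBINSON [**LR 2**].

## 1. RIGID ANALYTIC PREPARATION

**1.1. Division and Hensel Roots.** Write $\wp$ for the maximal ideal of $R$ and fix $0\ne\pi\in\wp$. For $Y=(Y_1,\dots,Y_n)$, put $Y'=(Y_1,\dots,Y_{n-1})$. The ring $R\langle Y\rangle$ of strictly convergent series carries the multiplicative Gauss norm $\|\cdot\|$. Besides BANACH's fixed point theorem, our elimination uses four classical facts.

- **(F1)** The ring $K\langle Y\rangle$ is Noetherian. If $Q\in R\langle Y'\rangle[Y_n]$ is monic of degree $d$, each element of $R\langle Y\rangle$ is uniquely of the form $qQ+r$, with $q\in R\langle Y\rangle$ and $r\in R\langle Y'\rangle[Y_n]$ of degree less than $d$ [**BGR**, 5.2.1 and 5.2.6].
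- **(F2)** (KRULL) Let $\mathfrak a,\mathfrak n$ be ideals of a Noetherian ring. If $g\in\mathfrak a+\mathfrak n^l$ for all $l$, then $(1+e)g\in\mathfrak a$ for some $e\in\mathfrak n$ [**Mats**, Theorem 8.9].
- **(F3)** A local ring is henselian if simple residual roots of monic polynomials lift. In such a ring, every residual solution with invertible Jacobian of $k$ polynomial equations in $k$ unknowns lifts as well [**EGA**, 18.5], [**Mil**, I.4.2].
- **(F4)** (A. ROBINSON) Over $K$, every formula in the language of valued fields is equivalent to a Boolean combination of inequalities $|p|\le|q|$, where $p,q$ are polynomials over $\mathbb Z$ (see [**HHM**, Theorem 2.1.1]).

For $a,b\in R$, let $\mathbf D(a,b)$ be $a/b$ if $|a|\le|b|\neq0$, and $0$ otherwise. For $d\geq1$, define $\mathbf H_d\colon R^{d+1}\to R$ by

$$\mathbf H_d(a_0,\dots,a_d)=\begin{cases}\text{the unique root in }\wp\text{ of }\sum_i a_iT^i&\text{if }|a_0|<1=|a_1|,\\ 0&\text{otherwise.}\end{cases}$$

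The *$\mathbf D$-functions* $R^m\to R$ are obtained from the coordinates and constants by repeatedly applying $\mathbf D$ and strictly convergent series over $R$. If the $\mathbf H_d$ may also be applied, we obtain the *$\mathbf H$-functions*. A subset of $R^m$ is *$\mathbf D$-semianalytic* (respectively, *$\mathbf H$-semianalytic*) if it is given by a Boolean combination of inequalities $|p|\le|q|$ between $\mathbf D$-functions (respectively, $\mathbf H$-functions).

**1.2. Families.** To handle all case distinctions at once, we fix an ultrafilter $\mathcal U$ in the Boolean algebra of $\mathbf H$-semianalytic subsets of $R^m$. A property holds for *almost all* $x\in R^m$ if it holds throughout some member of $\mathcal U$.

Let $V$ be the ring of $\mathbf H$-functions on $R^m$, modulo equality almost everywhere. An inequality $|a|\le|b|$ between elements of $V$ is almost always true or almost always false. In the first case $a=b\,\mathbf D(a,b)$. Hence $V$ is a valuation ring, with maximal ideal $\mathfrak m=\{a: |a|<1\text{ almost everywhere}\}$. It is henselian: translate a simple residual root to $0$ and apply $\mathbf H_d$.

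A *family* is a map $x\mapsto f_x\in R\langle Y\rangle$, defined for almost all $x$ and taken modulo equality almost everywhere. Assertions about its norm, or about divisibility in $R\langle Y\rangle$, are meant for almost all $x$. Let $V\langle Y\rangle$ be the ring of families $g(a,Y)$, where $g\in R\langle S,Y\rangle$ for some finite tuple of variables $S$, and $a$ is a tuple in $V$. These rings are stable under substitution and differentiation, and $V\langle Y\rangle=V[Y]+\pi^sV\langle Y\rangle$ for every $s$.

A *contraction* is a system

$$Z=c\,G(Y,Z),\qquad Z=(Z_1,\dots,Z_k),\quad c\in\mathfrak m,\quad G\in V\langle Y,Z\rangle^k .$$

For almost all $x$ it has a unique solution $z_x\in R\langle Y\rangle^k$, by BANACH's theorem. We may allow a different factor $c_i\in\mathfrak m$ in each equation, since one of them divides the others. In particular, two contractions can be merged into one. Therefore

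$$A_n=\{\,g(Y,z)\mid g\in V\langle Y,Z\rangle,\ z\text{ the solution of a contraction}\,\}$$

is a ring of families containing $V\langle Y\rangle$. It is stable under polynomial substitutions in $Y$ over $R$. Since $z_i=cG_i(Y,z)\in\mathfrak mA_n$, we have

$$A_n=V[Y]+\mathfrak mA_n. \tag{1}$$

Finally, *every element of $\mathfrak mA_n$ is a coordinate of the solution of a contraction*. Indeed, it has the form $c'g(Y,z)$ with $c'\in\mathfrak m$, and we may adjoin the equation $Z_0=c'g(Y,Z)$.

**1.3. Lemma.** *We have $A_0=V$.*

*Proof.* It suffices to solve a contraction $Z=cG(Z)$ in $V^k$. Write $G=P+\pi^2G_1$, with $P\in V[Z]^k$ and $G_1\in V\langle Z\rangle^k$. By (F3) there is $b\in V^k$ with $b=cP(b)$. Put $E(Z)=Z-cG(Z)$. Then $E(b)\in\pi^2V^k$. The Jacobian matrix $J$ of $E$ at $b$ is the identity modulo $\mathfrak m$, so it is invertible over $V$. Taylor expansion gives

$$E(b+\pi W)=\pi J\bigl(W-\pi F(a,W)\bigr)$$

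for some $F\in R\langle S,W\rangle^k$ and some tuple $a$ in $V$. By BANACH's theorem, there is $w\in R\langle S\rangle^k$ with $w=\pi F(S,w)$. The required solution is $b+\pi w(a)$. ∎

The next lemma prepares a family without requiring the unit to lie in $A_n$. The use of polynomials with undetermined coefficients is borrowed from [**CL 2**, Section 3], and goes back to proofs of ARTIN Approximation.

**1.4. Lemma.** *Let $n\ge1$ and $f\in P+\mathfrak mA_n$, where $P\in V[Y]$ is monic in $Y_n$. Then there is a monic $Q\in A_{n-1}[Y_n]$ such that $f$ and $Q$ are associates in $R\langle Y\rangle$.*

*Proof.* By **(1.2)** we can write $f=P+z_1$, where $z$ solves a contraction $Z=cG(Y,Z)$. Let $d$ be the degree of $P$ in $Y_n$. If $d=0$, take $Q=1$. Otherwise introduce variables $C=(C_{ij})$, for $1\le i\le k$ and $0\le j<d$, and put $\rho_i=\sum_jC_{ij}Y_n^j$.

Divide $G_i(Y,\rho)$ by the monic polynomial $P+\rho_1$, treating the finitely many parameters from $V$ as variables. By (F1),

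$$G_i(Y,\rho)\equiv\sum_{j<d}G_{ij}(Y',C)\,Y_n^j\pmod{P+\rho_1},\qquad G_{ij}\in V\langle Y',C\rangle .$$

The equations $C_{ij}=c\,G_{ij}(Y',C)$ form a contraction. Let $(\gamma_{ij})$ be its solution, and put

$$r_i=\sum_{j<d}\gamma_{ij}Y_n^j,\qquad Q=P+r_1\in A_{n-1}[Y_n].$$

Now work in $R\langle Y\rangle$, for almost all $x$. By construction, $r\equiv cG(Y,r)$ modulo $Q$. Write $G(Y,z)-G(Y,r)=M(z-r)$, with $M$ a matrix over $R\langle Y\rangle$. Then $(I-cM)(z-r)\equiv0$ modulo $Q$. Since $|c|<1$, the matrix $I-cM$ is invertible, so $z\equiv r$ modulo $Q$.

Thus $f-Q=z_1-r_1=eQ$ for some $e\in R\langle Y\rangle$. As $\|Q\|=1$ and $\|z_1-r_1\|\le|c|<1$, the factor $1+e$ is a unit. ∎

Call a family *primitive* if it has norm one. The usual next step is to divide a family by its largest coefficient. It is not obvious that the quotient stays in $A_n$, but the following weaker statement is enough.

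**1.5. Proposition.** *For every $f\in A_n$ there are $c\in V$ and primitive $u,v\in A_n$ with $uf=cv$.*

*Proof.* This is the subject of Section 3. ∎

**1.6. Preparation Theorem.** *Let $n\ge1$ and $f_1,\dots,f_l\in A_n$. There are a bijection $\tau$ of $R^n$ and polynomials $Q_i\in A_{n-1}[Y_n]$ such that, for almost all $x$,*

$$|f_i(\tau(y))|=|Q_i(y)|\qquad\text{for all }y\in R^n\text{ and all }i.$$

*Proof.* Choose relations $u_if_i=c_iv_i$ as in **(1.5)**. By (1), each $u_i$ and each $v_i$ is congruent modulo $\mathfrak mA_n$ to a polynomial whose non-zero coefficients are units of $V$. These polynomials are non-zero, by primitivity. Let $N$ exceed all their degrees and put

$$\tau(Y)=(Y_1+Y_n^{N},\ Y_2+Y_n^{N^2},\ \dots,\ Y_{n-1}+Y_n^{N^{n-1}},\ Y_n).$$

Under $\tau$, distinct monomials of degree less than $N$ become monic polynomials in $Y_n$ of distinct degrees. So each of our polynomials becomes monic in $Y_n$, up to a unit of $V$. By **(1.4)**, the families $u_i\circ\tau$ and $v_i\circ\tau$ are associates in $R\langle Y\rangle$ of monic polynomials $U_i,W_i\in A_{n-1}[Y_n]$. Hence $U_i\cdot(f_i\circ\tau)$ and $c_iW_i$ are associates.

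Let $Q_i\in A_{n-1}[Y_n]$ be the Euclidean quotient of $c_iW_i$ by $U_i$. Since $U_i$ divides $c_iW_i$ in $R\langle Y\rangle$, the remainder vanishes by the uniqueness in (F1). Therefore $f_i\circ\tau$ and $Q_i$ are associates. A unit of $R\langle Y\rangle$ has absolute value one at every point of $R^n$, and the theorem follows. ∎

## 2. SUBANALYTIC SETS

**2.1. Definition.** Let $X$ be a reduced affinoid variety. A *globally semianalytic* subset of $X\times R^n$ is one given by a Boolean combination of inequalities $|p|\le|q|$ between analytic functions on $X\times R^n$. The projections of such sets to $X$ are the *subanalytic* subsets of $X$.

Fix a closed immersion $X\subset R^m$. Analytic functions on $X\times R^n$ extend to $R^{m+n}$, and $X$ is cut out by finitely many equations. So a subset of $X$ is subanalytic in $X$ precisely when it is subanalytic in $R^m$. We call it $\mathbf D$-semianalytic or $\mathbf H$-semianalytic when it is so in $R^m$.

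For $\mathbf D$ this is the notion used in [**GS**, 2.1.1], because the $\mathbf D$-functions on $X$ defined there are the scalar multiples of the restrictions of ours. As noted there, working on a finite affinoid covering produces no further sets. Indeed, an affinoid subdomain is a finite union of rational ones [**BGR**, 7.3.5], and an analytic function on a rational subdomain is the restriction of a $\mathbf D$-function, up to a scalar.

Let us recall what is known. DENEF and VAN DEN DRIES introduced $\mathbf D$ to eliminate quantifiers over $\mathbb Z_p$ [**DvdD**]. The argument proposed in [**GS**] for algebraically closed fields rests on flattening by finitely many local blowing ups. LIPSHITZ and ROBINSON exhibited an affinoid map which cannot be flattened in this way [**LR 2**]; the valid flattening theorem of DUCROS also uses quasi-étale maps [**Duc**]. CLUCKERS and LIPSHITZ then disproved the elimination statement itself, by an example in three variables in characteristic zero [**CL 2**, Theorem 4.3]. Here is an example which is independent of the characteristic.

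**2.2. Theorem (Failure of Elimination with $\mathbf D$).** *Let $\varphi(T)=\sum_{i\ge1}\pi^iT^{i^2}$. The subanalytic set*

$$\Sigma_0=\{\,x\in R^3\mid \text{there is } t\in R \text{ with } x_1(1+t^2)=t\ \text{ and }\ x_2+x_3t=\varphi(t)\,\}$$

*is not $\mathbf D$-semianalytic.*

*Proof.* This is the subject of Section 4. ∎

For $|x_1|<1$, the only possible witness is $t=\mathbf H_2(x_1,-1,x_1)$. The next theorem says that roots of this kind are all that is missing.

**2.3. Theorem (Quantifier Elimination).** *A subset of a reduced affinoid variety is subanalytic if and only if it is $\mathbf H$-semianalytic.*

*Proof.* By **(2.1)** we may work in $R^m$.

*Step 1.* The graphs of $\mathbf D$, of the $\mathbf H_d$ and of strictly convergent series are globally semianalytic. Given a description of an $\mathbf H$-semianalytic set, introduce one variable for each intermediate value in the computation of its functions. This displays the set as the projection of a globally semianalytic set.

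*Step 2.* Fix an ultrafilter $\mathcal U$ as in **(1.2)**. Let $\Phi(y)$ be a Boolean combination of inequalities $|f_i(y)|\le|f_j(y)|$, with $f_1,\dots,f_l\in A_n$. We claim that the statement $(\exists y\in R^n)\,\Phi(y)$ is true for almost all $x$ or false for almost all $x$.

For $n=0$ this follows from **(1.3)**. For $n\geq1$, we may assume by **(1.6)** that all $f_i$ lie in $A_{n-1}[Y_n]$. By (F4), the condition $(\exists y_n\in R)\,\Phi(y',y_n)$ is then a Boolean combination of inequalities between integer polynomials in the coefficients of the $f_i$. These expressions belong to $A_{n-1}$, so the claim follows by induction.

*Step 3.* Let $\Sigma\subset R^m$ be subanalytic. The $\mathbf H$-semianalytic sets $U$ for which $U\cap\Sigma$ is $\mathbf H$-semianalytic form an ideal $\mathcal I$ in our Boolean algebra. If $R^m\notin\mathcal I$, some ultrafilter $\mathcal U$ is disjoint from $\mathcal I$.

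After scaling, the series $f_i(x,Y)$ describing $\Sigma$ have coefficients in $R$, and so define families in $V\langle Y\rangle\subset A_n$. By Step 2, some $U\in\mathcal U$ is contained in $\Sigma$ or disjoint from it. Either way $U\in\mathcal I$, a contradiction. Hence $R^m\in\mathcal I$, which means that $\Sigma$ is $\mathbf H$-semianalytic. ∎

**2.4. Corollary.** *The complement of a subanalytic set is subanalytic. Moreover, $R$ eliminates quantifiers in the language consisting of the relation $|a|\le|b|$, the strictly convergent series over $R$, and the functions $\mathbf D$ and $\mathbf H_d$.*

*Proof.* The $\mathbf H$-semianalytic sets are closed under complement and the subanalytic sets are closed under projection. By **(2.3)** these are the same sets. ∎

*Remark.* The first assertion is due to LIPSHITZ and ROBINSON [**LR 1**], who eliminate quantifiers after adjoining existentially definable Weierstrass data from their rings of separated power series. The closest antecedent of **(2.3)** is [**CL 2**, Section 3]. There the solutions of henselian systems are shown to generate a separated Weierstrass system, to which the general theory of [**CL 1**] applies. That route requires two kinds of variables, Weierstrass Division in both kinds within the enlarged rings, and a strong Noetherian property.

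The proof above needs none of these. Only absolute values matter for elimination, so the units in **(1.4)** can stay in the ordinary Tate algebra. The denominator $u$ in **(1.5)** disappears by Euclidean division, and allowing it reduces the finiteness question to KRULL's theorem, as we now show.

## 3. EXTRACTING THE LARGEST COEFFICIENT

This section proves **(1.5)**. From Section 1 it uses only the definitions, the classical facts and **(1.3)**.

**3.1. Lemma.** *Let $B=R\langle S,Y,Z\rangle$ and $\mathfrak n=(Y,Z)B$, where $Z=(Z_1,\dots,Z_k)$. Let $g\in B$, and let $F\in B^k$ be such that $F$ and $\partial F/\partial Z$ vanish modulo $\mathfrak n$. Let $\zeta\in R\langle S\rangle[[Y]]^k$ be the unique formal solution of $Z=F$ without constant term, and write*

$$g(S,Y,\zeta)=\sum_\nu g_\nu(S)Y^\nu .$$

*Let $\mathfrak a\subset B$ be the ideal generated by the $Z_i-F_i$ and all the $g_\nu$. Then*

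(i) *for some $s$ and some $e\in\mathfrak n$, we have $(\pi^s+e)g\in\mathfrak a$;*

(ii) *for every $s\geq1$ there is $e\in\mathfrak n$ with $(1+e)g\in\mathfrak a+\pi^sB$.*

*Proof.* In $R\langle S\rangle[[Y,Z]]$ we have $Z-F=(I-M)(Z-\zeta)$, where the matrix $M$ has no constant term. So the entries of $Z-F$ and of $Z-\zeta$ generate the same ideal, and this ideal contains $g-\sum g_\nu Y^\nu$. Truncating in degree $l$ gives

$$g\in\mathfrak a+\mathfrak n^l\qquad\text{for all }l. \tag{2}$$

For (i), apply (F2) in the Noetherian ring $B[1/\pi]=K\langle S,Y,Z\rangle$ and clear denominators.

For (ii), reduce modulo $\pi^s$. Then $F$ and $g$ become polynomials in $Y,Z$. Their coefficients generate a subring $\Lambda$ of $R\langle S\rangle/(\pi^s)$ of finite type over $\mathbb Z$. By uniqueness of the formal solution, the reduction of $\zeta$ has coefficients in $\Lambda$, and so the reductions of the $g_\nu$ lie in $\Lambda$. The argument for (2) therefore applies in $\Lambda[Y,Z]$, to the ideals with the corresponding generators. This ring is Noetherian, and (F2) gives (ii). ∎

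**3.2. Proof of Proposition (1.5).**

*Step 1.* Let $f=g_0(Y,z)$, where $z$ solves the contraction $Z=c_0G(Y,Z)$. Its value $b=z(0)$ at $Y=0$ lies in $V^k$, by **(1.3)**. The matrix $J=I-c_0\,\frac{\partial G}{\partial Z}(0,b)$ is invertible over $V$. The tuple $w=z-b$ vanishes at $Y=0$ and solves $Z=F_0(Y,Z)$, where

$$F_0=Z-J^{-1}\bigl(b+Z-c_0G(Y,b+Z)\bigr)\in V\langle Y,Z\rangle^k .$$

Both $F_0$ and $\partial F_0/\partial Z$ vanish at the origin. Write $F_0=F(a,Y,Z)$ and $g_0(Y,b+Z)=g(a,Y,Z)$, with $F\in B^k$, $g\in B$ and $a$ a tuple in $V$. Subtract from $F$ the expression $F(S,0,0)+\frac{\partial F}{\partial Z}(S,0,0)Z$, which vanishes at $S=a$. Then **(3.1)** applies.

By uniqueness of formal solutions, $w=\zeta(a,Y)$ for almost all $x$. So the $g_\nu(a)\in V$ are the coefficients of $f$, and $|g_\nu(a)|\le\|f\|$.

*Step 2.* The substitution $S\mapsto a$, $Z\mapsto w$ is a homomorphism $B\to A_n$. It sends $g$ to $f$, kills $Z-F$, and sends $\mathfrak n$ to families vanishing at $Y=0$. Each relation in **(3.1)** involves only finitely many $g_\nu$, and among finitely many elements of $V$ one divides all the others. We obtain relations $uf=cv$, with $u,v\in A_n$ and $c\in V$, of two kinds:

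(a) for some $s$, one with $u(0)=\pi^s$ and $|c|\le\|f\|$;

(b) for every $s\geq1$, one with $u(0)=1$ and $0<|c|\le\max(\|f\|,|\pi|^s)$.

*Step 3.* Suppose first that there is an $s$ with $\|f\|\ge|\pi|^s$ almost everywhere. In (b) we then have $\|u\|=1$ and $1\geq\|v\|=\|f\|/|c|\ge1$. This proves the proposition for such $f$.

For arbitrary $f$, use (a). If $c=0$, then $f=0$ and the assertion is trivial. Otherwise $\|v\|\ge\|u\|\ge|\pi|^s$, so the case just treated applies to both $u$ and $v$. It gives $u_1u=c_1v_1$ and $u_2v=c_2v_2$, with $u_i,v_i$ primitive and $c_i\neq0$. Hence

$$c_1\,(v_1u_2)\,f=cc_2\,(u_1v_2).$$

Taking norms gives $|cc_2|\le|c_1|$, and dividing by $c_1$ finishes the proof. ∎

## 4. DIVISION ALONE DOES NOT SUFFICE

We now prove **(2.2)**. The equation $x_1(1+t^2)=t$ has the symmetry $t\mapsto1/t$, and $\mathbf D$-functions respect it. A description of $\Sigma_0$ by such functions would force $\varphi(1/t)$ to continue into the open unit disc, which it does not. The use of a curve without analytic continuation comes from [**LR 2**], and **(4.3)** is a variant of their example. The first counterexample to elimination is that of [**CL 2**], and we claim no priority for the mechanism.

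**4.1. Functions near the Unit Circle.** Let $L$ be the completion of $K(t)$ for the Gauss norm $|\cdot|_L$, and let $\sigma$ be its isometric involution $t\mapsto1/t$. For $0<r<1$, let $C_r$ be the annulus $r<|t|<1$ in $K$. Let $L_r$ be the algebra of uniform limits on $C_r$ of rational functions without poles there, with supremum norm $\|\cdot\|_r$.

Factoring a non-zero $q\in K(t)$ into linear factors, we find an integer $k$ such that

$$|q(t)|=|q|_L\,|t|^k\quad\text{on }C_r,\text{ for } r \text{ close to }1. \tag{3}$$

By density we obtain contractive homomorphisms $L_r\to L$, compatible with restriction, and

$$\lim_{r'\to1}\|h\|_{r'}=|h|_L\qquad(h\in L_r). \tag{4}$$

Each $h\in L_r$ is the sum of a Laurent series $\sum a_jt^j$, and $|a_j|\rho^j\le\|h\|_{r'}$ whenever $r\le r'<\rho<1$. By (4), $|a_j|\le|h|_L$. So $L_r\to L$ is injective, and the Laurent coefficients are continuous for $|\cdot|_L$.

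Put $\alpha=\varphi(t)$ and $\beta=\sigma\alpha=\varphi(1/t)$ in $L$. Then $\alpha$ lies in every $L_r$. On the other hand, if $\ell$ is $1$ or a power of the characteristic $p>0$, then

$$\beta^\ell\notin L_r\qquad\text{for all }r. \tag{5}$$

Indeed, by continuity its Laurent coefficient of index $-\ell i^2$ would be $\pi^{\ell i}$, and $|\pi|^{\ell i}\rho^{-\ell i^2}$ is unbounded for every $\rho<1$.

**4.2. Definition.** A *tube* is a triple $\Omega=(r,\psi,\varepsilon)$, where $\psi\in K(t)$ has no poles on $C_r$ and $|\psi-\beta|_L<\varepsilon$. Its *points* are the $(t,u,y)\in K^3$ with

$$t\in C_r,\qquad |u|\le\varepsilon,\qquad|y-\psi(t)|\le\varepsilon .$$

Let $\mathcal O(\Omega)$ be the Banach algebra of series

$$h=\sum h_{ij}\,u^i(y-\psi)^j,\qquad h_{ij}\in L_r,\quad\|h_{ij}\|_r\,\varepsilon^{i+j}\to0,$$

with norm $\|h\|_\Omega=\max\|h_{ij}\|_r\varepsilon^{i+j}$. Such a series defines a function on the points of $\Omega$, bounded by its norm.

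Substituting $y=\beta+w$ gives an expansion $\hat h=\sum c_{ij}u^iw^j\in L[[u,w]]$. Put $|\hat h|_\varepsilon=\max|c_{ij}|_L\varepsilon^{i+j}$ and $h(0)=c_{00}$. Translation by $\beta-\psi$ is an isometry on series over $L$ converging on the polydisc of radius $\varepsilon$. Hence $h\mapsto\hat h$ is injective and contractive, and (4) gives

$$\lim_{r'\to1}\|h\|_{(r',\psi,\varepsilon)}=|\hat h|_\varepsilon . \tag{6}$$

A tube $\Omega'=(r',\psi',\varepsilon')$ is *smaller* than $\Omega$ if $r'\ge r$, $\varepsilon'\le\varepsilon$ and $\|\psi'-\psi\|_{r'}\le\varepsilon$. Re-expansion then gives a contractive homomorphism $\mathcal O(\Omega)\to\mathcal O(\Omega')$, which changes neither the values of $h$ nor $\hat h$.

Given any $0<\varepsilon'\le\varepsilon$, choose $\psi'\in K(t)$ with $|\psi'-\beta|_L<\varepsilon'$. By (4), the tube $(r',\psi',\varepsilon')$ is smaller than $\Omega$ once $r'$ is close to $1$. So the tubes form a directed system in which $\varepsilon$ tends to $0$. We regard the union $\mathcal O$ of the $\mathcal O(\Omega)$ as a subring of $L[[u,w]]$. It contains $K(t)$, $\alpha$, $u$ and $y$. Since $|\hat h|_\varepsilon\to|h(0)|_L$ as $\varepsilon\to0$, it follows from (6) that

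$$|h(0)|_L<1\quad\Longrightarrow\quad\|h\|_\Omega<1\ \text{ for all sufficiently small }\Omega. \tag{7}$$

**4.3. Lemma.** *If $h\in\mathcal O$ does not involve $u$ and $h(0)=0$, then $h=0$.*

*Proof.* Suppose $\hat h=cw^d+\cdots$, with $c\ne0$ and $d\ge1$. Multiplying by an element of $K(t)$, we may assume $|c-1|_L<1$. For small $\varepsilon$, the expansions of $h$ and of $(y-\psi)^d$ both differ from $w^d$ by less than $\varepsilon^d$ in the norm $|\cdot|_\varepsilon$. By (6) there is therefore a tube on which

$$h=(y-\psi)^d+e,\qquad\|e\|_\Omega<\varepsilon^d .$$

On the series in $\mathcal O(\Omega)$ not involving $u$, let $\Delta$ be the operator which discards the terms of degree less than $d$ in $y-\psi$ and divides the rest by $(y-\psi)^d$. Its norm is at most $\varepsilon^{-d}$, so $q\mapsto1-\Delta(qe)$ has a fixed point $q$. Then $\Delta(qh)=1$, which says that $qh$ is a monic polynomial of degree $d$ in $L_r[y]$. Its expansion is divisible by $w^d$, so $qh=(y-\beta)^d$.

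Write $d=\ell d'$, where $d'$ is non-zero in $K$ and $\ell$ is $1$ or a power of the characteristic. The coefficient of $y^{d-\ell}$ in $(y-\beta)^d$ is $-d'\beta^\ell$. This contradicts (5). ∎

Extend $\sigma$ to $L[[u,w]]$ by letting it exchange $u$ and $w$. Let $\mathcal S$ be the ring of elements of $\mathcal O$ fixed by $\sigma$.

**4.4. Lemma.** *The ring $\mathcal S$ is a field. Moreover,*

(i) *for $h_1,h_2\in\mathcal S$, the inequality $|h_1|\le|h_2|$ holds at all points or at no point of a sufficiently small tube;*

(ii) *if $h\in\mathcal S$ satisfies $|h|\le1$ at all points of some tube, then $\|h\|_\Omega\le1$ for all sufficiently small $\Omega$.*

*Proof.* Let $h\in\mathcal S$ have expansion $\sum c_{ij}u^iw^j$, so that $c_{ji}=\sigma c_{ij}$. Applying **(4.3)** to the coefficient of $u^i$, we see that $c_{i0}=0$ forces $c_{ij}=0$ for all $j$. If $c_{00}=0$, it follows that all $c_{0j}$ vanish. By symmetry all $c_{i0}$ vanish, and hence $h=0$.

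So if $h\neq0$, we can choose $q\in K(t)$ with $|h(0)/q-1|_L<1$. By (7), on small tubes $h=q(1+e)$ with $\|e\|_\Omega<1$. Thus $h$ is invertible in $\mathcal O$, and its inverse is again fixed by $\sigma$. By (3), at all points of a small tube,

$$|h(t,u,y)|=|q(t)|=|q|_L|t|^k .$$

Two expressions of this form compare in a constant way for $|t|<1$ close to $1$. They never vanish, so (i) follows, also when some $h_i$ is zero. Under the hypothesis of (ii), we get $\|h\|_\Omega\le\|q\|_r\le1$. ∎

**4.5. Proof of Theorem (2.2).** Define $\theta=(\theta_1,\theta_2,\theta_3)\in\mathcal O^3$ by

$$\theta_1=\frac t{1+t^2},\qquad\theta_2+\theta_3\,t=\alpha+u,\qquad\theta_2+\theta_3\,t^{-1}=y=\beta+w .$$

The involution $\sigma$ fixes $\theta_1$ and exchanges the two linear equations. Hence $\theta\in\mathcal S^3$. Since $|t-t^{-1}|_L=1$ and $|\alpha|_L=|\beta|_L=|\pi|$, both $\theta_2(0)$ and $\theta_3(0)$ have norm less than one. Also $|\theta_1|=|t|$ pointwise. By (7), $\theta$ maps the points of every small tube into $R^3$.

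We claim that for each $\mathbf D$-function $g$ on $R^3$, the function $g\circ\theta$ agrees on some tube with an element of $\mathcal S$. This is clear for coordinates and constants, and we argue by induction on the construction of $g$. Let $h_1,\dots,h_k\in\mathcal S$ take their values in $R$ on some tube.

- By **(4.4)**(i), the function $\mathbf D(h_1,h_2)$ equals $0$ throughout a small tube, or equals $h_1/h_2\in\mathcal S$ throughout a small tube.
- Let $G\in R\langle T_1,\dots,T_k\rangle$. By **(4.4)**(ii), the series $G(h_1,\dots,h_k)$ converges in $\mathcal O(\Omega)$ for small $\Omega$, and its sum is the pointwise composite. Its partial sums are fixed by $\sigma$, and each coefficient $c_{ij}$ is continuous on $\mathcal O(\Omega)$. So the sum lies in $\mathcal S$.

This proves the claim. By **(4.4)**(i), a $\mathbf D$-semianalytic subset of $R^3$ therefore contains the image under $\theta$ of every point of a sufficiently small tube, or of none.

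Now let $(t,u,y)$ be a point of a small tube. The roots of $\theta_1(1+T^2)=T$ are $t$ and $1/t$, and only $t$ lies in $R$. Since $\theta_2+\theta_3t=\varphi(t)+u$, we have

$$\theta(t,u,y)\in\Sigma_0\iff u=0 .$$

Every tube has points with $u=0$ and points with $u\ne0$. Hence $\Sigma_0$ is not $\mathbf D$-semianalytic. ∎

## REFERENCES

[**BGR**] S. Bosch, U. Güntzer and R. Remmert, *Non-Archimedean Analysis*, Springer, 1984.

[**CL 1**] R. Cluckers and L. Lipshitz, *Fields with analytic structure*, J. Eur. Math. Soc. 13 (2011), 1147–1223.

[**CL 2**] R. Cluckers and L. Lipshitz, *Strictly convergent analytic structures*, J. Eur. Math. Soc. 19 (2017), 107–149; arXiv:1312.5932.

[**DvdD**] J. Denef and L. van den Dries, *$p$-adic and real subanalytic sets*, Ann. of Math. 128 (1988), 79–138.

[**Duc**] A. Ducros, *Dévisser, découper, éclater et aplatir les espaces de Berkovich*, arXiv:1906.00301.

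[**EGA**] A. Grothendieck, *Éléments de géométrie algébrique IV, quatrième partie*, Publ. Math. IHÉS 32 (1967).

[**GS**] T. S. Gardener and H. Schoutens, *Flattening and subanalytic sets in rigid analytic geometry*, arXiv:math/9703223 (whose numbering we use); revised version in Proc. London Math. Soc. (3) 83 (2001), 681–707.

[**HHM**] D. Haskell, E. Hrushovski and D. Macpherson, *Definable sets in algebraically closed valued fields: elimination of imaginaries*, J. reine angew. Math. 597 (2006), 175–236.

[**LR 1**] L. Lipshitz and Z. Robinson, *Model completeness and subanalytic sets*, Astérisque 264 (2000), 109–126.

[**LR 2**] L. Lipshitz and Z. Robinson, *Flattening and analytic continuation of affinoid morphisms: remarks on a paper of Gardener and Schoutens*, Proc. London Math. Soc. (3) 91 (2005), 443–458.

[**Mats**] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

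[**Mil**] J. S. Milne, *Étale Cohomology*, Princeton University Press, 1980.
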